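\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newcommand\A{\mathbf A}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\ab{\mathrm{ab}}
\newcommand\fp{\mathfrak p}
\newcommand\fP{\mathfrak P}
\newcommand\fq{\mathfrak q}
\newcommand\fQ{\mathfrak Q}
\newcommand\fd{\mathfrak d}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rec{rec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{terminology}{Terminology}
\newtheorem*{hypP}{Hypothesis (P)}
\newtheorem*{hypBH}{Hypothesis (BH)}
\numberwithin{equation}{section}

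\begin{document}

\title{On the fibration method with non-abelian splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Bateman--Horn conjecture in several variables, we prove the
fibration theorem for rational points over $\QQ$ when the fibers over rational
points are arbitrary and the remaining fibers, whatever their number and
degrees, are split by cyclic extensions or by solvable extensions of prime
degree. We do so by proving strong approximation for the corresponding
varieties of Harpaz and Wittenberg.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, proper, rationally connected variety over a number field
$k$. Colliot-Th\'el\`ene has conjectured that $X(k)$ is dense in the
Brauer--Manin set $X(\A_k)^{\Br(X)}$. The fibration problem asks whether this
property passes from the smooth fibers of a morphism $f:X\to\PP^1_k$ with
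rationally connected geometric generic fiber to $X$ itself.

Two kinds of results allow arbitrarily many degenerate fibers. Those of the
first kind assume Schinzel's hypothesis (\cite{CTS82}, \cite{CTSS98},
\cite{Wei19}, \cite{HWW22}). The degenerate fibers may lie over closed points
of any degree, but their splitting fields must be abelian or nearly so, because
the splitting of the primes produced by the hypothesis is read off from the
reciprocity law. Those of the second kind use additive combinatorics
(\cite{BM17}, \cite{Mat18}, \cite{HW16}). They are unconditional and allow any
splitting fields, but the degenerate fibers must lie over rational points of
$\PP^1_\QQ$. Here we allow both types of fibers in one fibration.

\medskip
From now on $k=\QQ$. Take distinct monic irreducible polynomials
$P_1,\dots,P_n\in\QQ[t]$, and let $k_i=\QQ(a_i)$ be generated by a root of
$P_i$. Take finite extensions $L_i/k_i$ and elements $b_i\in k_i^*$. Let
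$Z_i\subset R_{L_i/\QQ}\mathbb A^1$ be the locus where at least two of the
$[L_i:\QQ]$ geometric coordinates vanish. The equations
\begin{equation}\label{eq:W}
b_i(\lambda-a_i\mu)=N_{L_i/k_i}(z_i)\qquad(1\le i\le n)
\end{equation}
define a closed subvariety $W$ of
$(\mathbb A^2\setminus\{0\})\times\prod_i(R_{L_i/\QQ}\mathbb A^1\setminus Z_i)$.
These varieties were introduced into the problem by Harpaz and Wittenberg
\cite[\S9]{HW16}. The following statement, \cite[Conjecture 1.1]{Wei19}, would
solve the fibration problem.

\begin{conjecture}\label{conj}
Strong approximation off $v_0$ holds for $W$, for every place $v_0$.
\end{conjecture}

For finite $v_0$ it is known when all the $P_i$ are linear (Matthiesen
\cite{Mat18}), and when $\sum\deg P_i\le3$ and one $P_i$ is linear (Browning
and Schindler \cite{BS19}).

Call a finite extension \emph{almost cyclic} if it is cyclic, or if it has
prime degree and solvable Galois closure. Every extension of degree at most $3$
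is almost cyclic. A fiber $X_m$ of $f$ is \emph{split by} an extension
$L/\QQ(m)$ if it has a component of multiplicity $1$ whose field of constants
embeds in $L$ over $\QQ(m)$. We write (BH) for the Bateman--Horn conjecture for
polynomials in several variables, recalled in \S3. It is an asymptotic form of
Schinzel's hypothesis and involves no Frobenius conditions.

Our main results are the following.

\begin{theorem}\label{thm:sa}
Assume {\rm(BH)}. Suppose that $L_i/k_i$ is almost cyclic whenever
$\deg P_i\ge2$. Then Conjecture~\ref{conj} holds for $W$.
\end{theorem}

\begin{theorem}\label{thm:fib}
Let $X$ be a smooth, proper, geometrically integral variety over $\QQ$ and let
$f:X\to\PP^1_\QQ$ be a dominant morphism with rationally connected geometric
generic fiber. Assume that:
\begin{enumerate}[\rm(1)]
\item {\rm(BH)} holds;
\item for each closed point $m$ of degree at least $2$, the fiber $X_m$ is
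split by an almost cyclic extension of $\QQ(m)$;
\item $X_c(\QQ)$ is dense in $X_c(\A_\QQ)^{\Br(X_c)}$ for all rational points
$c$ of a Hilbert subset of $\PP^1_\QQ$.
\end{enumerate}
Then $X(\QQ)$ is dense in $X(\A_\QQ)^{\Br(X)}$.
\end{theorem}

Let us compare Theorem~\ref{thm:fib} with earlier work. Wei
\cite[Theorem 1.2]{Wei19} and Harpaz, Wei and Wittenberg \cite{HWW22} reach
the same conclusion, over any number field and under the homogeneous Schinzel
hypothesis, when \emph{every} fiber is split by a cyclic, respectively almost
cyclic, extension. We put no condition on the fibers over rational points.
Harpaz and Wittenberg \cite[Theorem 9.28]{HW16} put none either, but require
all the other fibers to be split. Sieve methods give further cases under
numerical conditions on the degrees and the splitting fields \cite{Shu22}, and
prime values of linear forms together with one quadratic form are treated
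unconditionally in \cite{AW26}. None of these results applies to a general
system
\begin{equation}\label{eq:ex}
N_{L/\QQ}(z)=c\,(t-e_1)\cdots(t-e_r),\qquad u^2-av^2=R(t),
\end{equation}
with $L$ an arbitrary number field, $e_j\in\QQ$, and $R$ an arbitrary
polynomial. This system is covered by Corollary~\ref{cor:norm}.

We do not solve the fibration problem in general. Our theorems are conditional,
the hypothesis is stronger than Schinzel's, the ground field is $\QQ$, and we
have not been able to remove condition~(2).

The proof has two steps. In \S2 we deduce Conjecture~\ref{conj}, for the
varieties of Theorem~\ref{thm:sa}, from a statement (P) on prime values of
binary forms in which Frobenius classes are prescribed for the linear forms
only. The difficulty is to approximate the coordinates $z_i$, although little
is known about the large prime dividing $z_i$. We make $\lambda-a_i\mu$
divisible by finitely many auxiliary primes, and decide only at the end which
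primes of $L_i$ above them will divide $z_i$. This device is due to Wei
\cite[\S3]{Wei19}; see also \cite{CWX19} and \cite[\S5]{HWW22}. We apply it in
a compact group of id\`ele classes rather than in a finite Galois group, which
gives control at the real place as well.

In \S3 we show that (BH) implies (P). A condition on the value of a linear form
is invariant under translation along the kernel of the form, so it can be
removed by the weighted Cauchy--Schwarz argument of Green and Tao
\cite[Appendices B and C]{GT10}. What remains involves only primality, of more
polynomials in more variables, and is evaluated by (BH). Hence primality of the
non-linear forms is asymptotically independent of the Frobenius conditions on
the linear ones. Those conditions on their own are handled by a theorem of
Frei, K\"onig and Tinkov\'a \cite{FKT24}.

\begin{terminology}
The letter $S$ denotes a finite set of places of $\QQ$ containing $\infty$, and
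$\ZZ_S$ is the ring of $S$-integers. We say that $W$ satisfies strong
approximation off $v_0$ if $W(\QQ)$ is dense in the image of $W(\A_\QQ)$ in the
space of adelic points away from $v_0$.

For a number field $F$, we put $F_S=\prod_{v\in S}F\otimes\QQ_v$, write $C_F$
for the id\`ele class group, and let $\Gamma_F$ be the quotient of $C_F$ by the
image of $\prod_{w\nmid S}\mathcal O_w^*$. An element of $F_S^*$, or an ideal
prime to $S$, has a class $[\,\cdot\,]$ in $\Gamma_F$, and the map
$F_S^*\to\Gamma_F$ is open. We embed $\RR_{>0}$ diagonally at the archimedean
places, so that $C_F/\RR_{>0}$ is compact. The degree of a prime ideal is its
residue degree over $\QQ$. Artin symbols, and the local reciprocity maps
$\rec_v$, send uniformizers to arithmetic Frobenius elements. The symbol $\EE$
denotes an average over a finite set.
\end{terminology}

\section{Under a hypothesis on prime values}

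For $x=(\lambda,\mu)$ put
\[
\ell_i(x)=b_i(\lambda-a_i\mu),\qquad F_i(x)=N_{k_i/\QQ}(\ell_i(x)).
\]
The $F_i$ are irreducible, pairwise non-proportional binary forms. We number
them so that $F_i$ is linear exactly when $i\le r$.

\begin{hypP}
Let $S$ be such that $F_i\in\ZZ_S[\lambda,\mu]$ and $F_i(1,0)\in\ZZ_S^*$ for
all $i$. For $v\in S$ let $x_v\in\QQ_v^2$ satisfy $\prod_iF_i(x_v)\ne0$, and
let $U_v$ be a neighborhood of $x_v$. For $i\le r$ let $E_i/\QQ$ be a finite
Galois extension unramified outside $S$, with maximal abelian subextension
$E_i^\ab$, and let $\sigma_i\in\Gal(E_i/\QQ)$ satisfy
\begin{equation}\label{eq:compat}
\sigma_i|_{E_i^\ab}=\prod_{v\in S}\rec_v(F_i(x_v))^{-1}.
\end{equation}
Then for every sufficiently large real $T$ there is $x\in\ZZ_S^2$, with
coordinates coprime in $\ZZ_S$, such that:
\begin{enumerate}[(1)]
\item $x\in U_p$ for all finite $p\in S$, and $x/T\in U_\infty$;
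\item each $F_i(x)$ is the product of an $S$-unit and a prime $p_i\notin S$;
\item for $i\le r$, the Frobenius class of $p_i$ in $E_i$ contains $\sigma_i$.
\end{enumerate}
\end{hypP}

\begin{prop}\label{prop:sa}
Suppose that {\rm(P)} holds for $F_1,\dots,F_n$ and that $L_i/k_i$ is almost
cyclic for $i>r$. Then $W$ satisfies strong approximation off any place $v_0$.
\end{prop}

We need two lemmas on an extension $L/K$ of number fields. Let $\widetilde L/K$
be its Galois closure, $G=\Gal(\widetilde L/K)$ and $H=\Gal(\widetilde L/L)$.
Let $I_GC_{\widetilde L}$ be the group of products
$\prod_{\sigma\in G}\sigma(c_\sigma)/c_\sigma$ with
$c_\sigma\in C_{\widetilde L}$. If $L/K$ is almost cyclic but not cyclic, of
degree $l$, then by a theorem of Galois $G=\mathbb F_l\rtimes H$ with
$1\ne H\subset\mathbb F_l^*$, and $G$ acts on $G/H=\mathbb F_l$ by affine maps.

\begin{lemma}\label{lem:cft}
There is a finite Galois extension $E/K$ containing $\widetilde L$ such that
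every $c\in N_{E/L}C_E$ with $N_{L/K}(c)=1$ lies in
$N_{\widetilde L/L}(I_GC_{\widetilde L})$. If $L/K$ is almost cyclic, every
$c\in C_L$ with $N_{L/K}(c)=1$ lies in this group.
\end{lemma}

\begin{proof}
The kernel $C^1$ of $N_{\widetilde L/K}:C_{\widetilde L}\to C_K$ is compact.
Its subgroup $I_GC_{\widetilde L}$ is a continuous image of a finite power of
$C_{\widetilde L}/\RR_{>0}$, so it is compact too. By Tate's theorem,
\[
C^1/I_GC_{\widetilde L}=\widehat H^{-1}(G,C_{\widetilde L})\cong H_2(G,\ZZ).
\]
This group is finite, so $I_GC_{\widetilde L}$ is open in $C^1$. The
intersection of the closed subgroups $N_{E/\widetilde L}C_E$, over all $E$, is
the identity component $D$ of $C_{\widetilde L}$, and $\widehat H^{-1}(G,D)=0$;
see \cite[\S8.2]{NSW08}. Thus $C^1\cap D\subset I_GC_{\widetilde L}$. By
compactness, $C^1\cap N_{E/\widetilde L}C_E\subset I_GC_{\widetilde L}$ for
some $E$. If $c=N_{E/L}(c')$ and $N_{L/K}(c)=1$, then $N_{E/\widetilde L}(c')$
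lies in this intersection. This proves the first assertion.

Let $L/K$ be almost cyclic. The Sylow subgroups of $G$ are cyclic, so
$H_2(G,\ZZ)=0$ and we may take $E=\widetilde L$. Moreover $H$ injects into
$G^\ab$. So if $N_{L/K}(c)=1$, the Artin symbol of $c$ in $H$ is trivial, and
$c$ is a norm from $\widetilde L$.
\end{proof}

Fix such an $E$, with $E=\widetilde L$ in the almost cyclic case, and suppose
that the primes outside $S$ are unramified in $E$. Put $\Gamma'_L=\Gamma_L$ if
$L/K$ is almost cyclic. Otherwise let $\Gamma'_L$ be the kernel of the Artin
map $\Gamma_L\to\Gal(E/L)^\ab$.

\begin{lemma}\label{lem:net}
Let $V$ be a neighborhood of $1$ in $\Gamma_L$. There are a neighborhood $V'$
of $1$ in $\Gamma_K$ and finitely many pairs $(\fQ_j,\fQ'_j)_{j\in J}$ of
primes of $L$ of degree one with the following properties.
\begin{enumerate}[\rm(1)]
\item $\fQ_j$ and $\fQ'_j$ lie above the same prime of $K$. The rational primes
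$q_j$ below them are distinct, and lie outside $S$ and outside any finite set
given in advance.
\item For every $\gamma\in\Gamma'_L$ with $N_{L/K}(\gamma)\in V'$ there is
$J_0\subset J$ such that
\[
\gamma\prod_{j\in J_0}[\fQ'_j][\fQ_j]^{-1}\in V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The norm $\Gamma'_L\to\Gamma_K$ preserves the idelic absolute value, so it is
proper. Let $\Delta$ be its kernel. Choose an open $V_1\ni1$ with
$V_1V_1\subset V$, and cover the compact group $\Delta$ by finitely many sets
$\gamma_mV_1$ with $\gamma_m\in\Delta$. By properness there is $V'$ such that
every $\gamma$ as in (2) lies in some $\gamma_mV_1$. It is therefore enough to
find, for each $m$ in turn and using new rational primes each time, a product
$\rho_m$ of classes $[\fQ'][\fQ]^{-1}$ with $\gamma_m\rho_m\in V_1$.

Outside $S$, local units of $K$ are norms of local units of $L$. Hence
$\gamma_m$ lifts to an element of $C_L$ of norm $1$. If $L/K$ is not almost
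cyclic, this lift has trivial Artin symbol in $\Gal(E/L)^\ab$, so it is a norm
from $E$. In both cases Lemma~\ref{lem:cft} gives
\[
\gamma_m^{-1}=\prod_{\sigma\in G}N_{\widetilde L/L}(\sigma(c_\sigma)/c_\sigma),
\qquad c_\sigma\in\Gamma_{\widetilde L}.
\]
The right side depends continuously on the images of the $c_\sigma$ in
$\Gamma_{\widetilde L}/\RR_{>0}$. By Hecke's equidistribution theorem
\cite[XV, \S5]{Lan94}, the classes of the primes of degree one outside any
finite set are dense in this group. Approximate the $c_\sigma$ by such primes
$\mathfrak R_\sigma$, of distinct residue characteristics, and take the pairs
$(\mathfrak R_\sigma\cap L,\ \sigma(\mathfrak R_\sigma)\cap L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sa}]
Put $e_i=[L_i:k_i]$ and $e=\prod_ie_i$. The group $\mathbb G_m$ acts on $W$ by
\[
T\cdot(x,(z_i)_i)=(T^ex,(T^{e/e_i}z_i)_i).
\]
Let $E_i$ be the field attached above to $L_i/k_i$, and write $N$ for
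$N_{L_i/k_i}$. Consider a non-empty open set
$\prod_{v\in S}\mathcal U_v\times\prod_{p\notin S}\mathcal W(\ZZ_p)$ of
$W(\A_\QQ)$, where $\mathcal W$ is the model defined by \eqref{eq:W}. We may
assume that $v_0\in S$, that $\mathcal U_p$ is compact for finite $p\in S$, and
that for every $p\notin S$:
\begin{enumerate}[i)]
\item the $a_i$ are integral and the $b_i$ are units above $p$;
\item $\prod_iP_i$ is separable modulo $p$, and $p$ is unramified in each
$E_i$.
\end{enumerate}
For $p\notin S$, a solution of \eqref{eq:W} lies in $\mathcal W(\ZZ_p)$ as soon
as $x\in\ZZ_p^2$ is primitive and each $z_i$ is integral and divisible by at
most one prime above $p$, that prime being of degree one.

We claim that for every sufficiently large real $T$ there is $P\in W(\QQ)$ with
\begin{equation}\label{eq:claim}
T^{-1}\cdot P\in\mathcal U_\infty,\qquad
P\in\mathcal U_p\ \ (p\in S\setminus\{\infty\}),\qquad
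P\in\mathcal W(\ZZ_p)\ \ (p\notin S).
\end{equation}
This proves the proposition if $v_0=\infty$. If $v_0=p_0$ is finite, take for
$T$ a large power of $p_0$ which is so close to $1$ at the other finite
$p\in S$ that it preserves $\mathcal U_p$. Then $T^{-1}\cdot P$ is a rational
point satisfying the required conditions at all places other than $p_0$.

\smallskip
\emph{Neighborhoods.} The projection $W\to\mathbb A^2$ is smooth, because the
norm maps are smooth outside the $Z_i$. So for $v\in S$ we may pick
$(x_v,(z_{i,v})_i)\in\mathcal U_v$ with $\prod_iF_i(x_v)\ne0$. Put
$z_{i,S}=(z_{i,v})_{v\in S}\in L_{i,S}^*$. Choose neighborhoods $U_v$ of $x_v$,
$V_i$ of $1$ in $L_{i,S}^*$, and $Y_i$ of $1$ in $k_{i,S}^*$, such that:
\begin{enumerate}[a)]
\item every point of $\prod_{v\in S}W(\QQ_v)$ with $x\in\prod U_v$ and
$z_i\in z_{i,S}V_i$ for all $i$ lies in $\prod_{v\in S}\mathcal U_v$;
\item the only $S$-unit of $k_i$ in $Y_i\,N(V_i)$ is $1$.
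\end{enumerate}
Condition b) can be met because the $S$-units are discrete in $k_{i,S}^*$.

Apply Lemma~\ref{lem:net} to each $L_i/k_i$ with $V=[V_i^{-1}]$, using disjoint
sets of rational primes for different $i$. We obtain neighborhoods $V'_i$ and
pairs $(\fQ_{ij},\fQ'_{ij})$. Shrink $Y_i$ so that $[Y_i]\subset V'_i$ and
$[Y_i]$ has trivial image in $\Gal(E_i/k_i)^\ab$. Then shrink the $U_v$ so that
\begin{equation}\label{eq:Y}
(\ell_i(x_v)/\ell_i(x'_v))_{v\in S}\in Y_i\quad\text{for all }
(x'_v)\in\textstyle\prod_{v\in S}U_v\text{ and all }i.
\end{equation}

\smallskip
\emph{Auxiliary primes.} Put $\fd_i=\prod_j\fQ_{ij}$ and
\[
\theta_i=([z_{i,S}][\fd_i])^{-1}\in\Gamma_{L_i}.
\]
Let $\sigma_i\in\Gal(E_i/L_i)$ lift the Artin symbol of $\theta_i$. If $i>r$
and $L_i/k_i$ is not cyclic, we arrange that $\sigma_i\ne1$: if necessary, we
multiply $\fd_i$ by one more prime of degree one, above a new rational prime
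outside $S$, whose Frobenius in $\Gal(E_i/L_i)$ is non-trivial.

Let $S'$ be the union of $S$ and the set of primes below the $\fd_i$. Each
$q\in S'\setminus S$ lies below exactly one prime factor of exactly one
$\fd_i$. Let $\fq$ be the prime of $k_i$ below that factor. Choose
$\lambda_q\in\ZZ_q$ with $\ord_\fq(\lambda_q-a_i)=1$, and put
$x_q=(\lambda_q,1)$ and $U_q=x_q+q^2\ZZ_q^2$. For $x\in U_q$ we have
$\ord_\fq(\ell_i(x))=1$, and by ii) all the other valuations above $q$ of
$\ell_1(x),\dots,\ell_n(x)$ are zero.

For $i\le r$ we have $k_i=\QQ$, and the id\`ele with components $F_i(x_v)$ for
$v\in S'$ and $1$ elsewhere has class $N(\theta_i)^{-1}$ in $\Gamma_\QQ$. So
\eqref{eq:compat} holds for $S'$. Apply (P) with $S'$ and $T^e$ in place of $S$
and $T$. We get $x\in\ZZ_S^2$, primitive at all $p\notin S$, such that the
ideal generated by $\ell_i(x)$ away from $S$ is
\[
\fp_i\,N(\fd_i),
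\]
where $\fp_i$ is a prime of degree one above $p_i\notin S'$. Let
$z_{i,S}^T$ be $z_{i,S}$ with its archimedean component multiplied by
$T^{e/e_i}$, and put $\eta_i=N(z_{i,S}^T)/\ell_i(x)\in k_{i,S}^*$. By
\eqref{eq:Y} we have $\eta_i\in Y_i$. Since $\ell_i(x)$ has trivial id\`ele
class,
\begin{equation}\label{eq:class}
N([z_{i,S}^T][\fd_i])\,[\fp_i]=[\eta_i]\qquad\text{in }\Gamma_{k_i}.
\end{equation}

\smallskip
\emph{The large primes.} We choose a prime $\fP_i$ of $L_i$ of degree one above
$\fp_i$. For $i\le r$, we take the prime below a prime of $E_i$ whose Frobenius
is $\sigma_i$. It has degree one because $\sigma_i$ fixes $L_i$, and its Artin
symbol is that of $\theta_i$.

Let $i>r$. As $\RR_{>0}$ and $[Y_i]$ have trivial Artin symbols,
\eqref{eq:class} shows that the Frobenius of $\fp_i$ has the same image as
$\sigma_i$ in $\Gal(E_i/k_i)^\ab$. If $L_i/k_i$ is cyclic, then $E_i=L_i$ and
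$\sigma_i=1$, so $\fp_i$ splits completely. Otherwise the Frobenius is an
affine map of $\mathbb F_{e_i}$ whose linear part is not $1$. It has a fixed
point, which gives $\fP_i$.

\smallskip
\emph{The coordinates $z_i$.} Put $\gamma_i=[z_{i,S}^T][\fd_i][\fP_i]$. By
\eqref{eq:class} we have $N(\gamma_i)=[\eta_i]\in V'_i$. Also
$\gamma_i\in\Gamma'_{L_i}$: for $i\le r$ its Artin symbol is trivial by the
choice of $\fP_i$, and for $i>r$ there is nothing to check. By
Lemma~\ref{lem:net}, replacing some of the factors $\fQ_{ij}$ of $\fd_i$ by
$\fQ'_{ij}$ gives an ideal $\fd'_i$ with $N(\fd'_i)=N(\fd_i)$ and
\[
[z_{i,S}^T][\fd'_i][\fP_i]=[\epsilon_i]^{-1}\quad\text{for some }
\epsilon_i\in V_i.
\]
This says that there is $z_i\in L_i^*$ which equals $z_{i,S}^T\epsilon_i$ in
$L_{i,S}^*$ and generates $\fd'_i\fP_i$ away from $S$. Then $N(z_i)/\ell_i(x)$
is an $S$-unit, and it equals $\eta_iN(\epsilon_i)$ in $k_{i,S}^*$. By b) it is
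$1$. Thus $P=(x,(z_i)_i)$ lies in $W(\QQ)$. The prime factors of $\fd'_i\fP_i$
have degree one and distinct residue characteristics, so
$P\in\mathcal W(\ZZ_p)$ for $p\notin S$. The other conditions in
\eqref{eq:claim} follow from a).
\end{proof}

\section{Under the Bateman--Horn conjecture}

Put $\Lambda'(m)=\log|m|$ if $|m|$ is prime, and $\Lambda'(m)=0$ otherwise. A
\emph{box} is a product of compact intervals of positive length. For
$f_1,\dots,f_t\in\ZZ[u_1,\dots,u_m]$, put
\[
\beta_p(f_1,\dots,f_t)=\Big(1-\frac1p\Big)^{-t}p^{-m}\,
\#\{u\in\mathbb F_p^m: f_1(u)\cdots f_t(u)\ne0\}.
\]

\begin{hypBH}
Let $f_1,\dots,f_t\in\ZZ[u_1,\dots,u_m]$ be irreducible over $\QQ$ and pairwise
non-proportional, and let $\mathcal B\subset\RR^m$ be a box on which their
parts of highest degree are positive. Then
\[
\lim_{N\to\infty}\ \EE_{u\in\ZZ^m\cap N\mathcal B}\prod_{j=1}^t\Lambda'(f_j(u))
=\prod_p\beta_p(f_1,\dots,f_t).
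\]
\end{hypBH}

The product is taken over increasing $p$. Almost all of its factors are
non-zero, and it is known unconditionally that their product converges to a
non-zero limit. For $m=1$ this is the conjecture of \cite{BH62}; for general
$m$ see \cite[Appendix A]{DS19}.

We also use the following case of the Green--Tao--Ziegler theorem with
Chebotarev conditions, which is unconditional.

\begin{theorem}[{\cite[Theorem 1.4]{FKT24}}]\label{thm:fkt}
Let $f_1,\dots,f_r$ and $\mathcal B$ be as in {\rm(BH)}, with all $f_j$ of
degree one. Let $E_j/\QQ$ be finite Galois extensions, with conjugacy classes
$\mathcal C_j\subset\Gal(E_j/\QQ)$, and let $c\ge1$ satisfy
$E_j^\ab\subset\QQ(\zeta_c)$ for all $j$. Suppose that each $f_j$ is congruent
modulo $c$ to a constant $c_j\in(\ZZ/c\ZZ)^*$, and that
$\zeta_c\mapsto\zeta_c^{c_j}$ agrees with $\mathcal C_j$ on $E_j^\ab$. Then
\[
\lim_{N\to\infty}\ \EE_{u\in\ZZ^m\cap N\mathcal B}\prod_{j=1}^r
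\Lambda'(f_j(u))\,\mathbf 1_{\mathrm{Frob}(f_j(u))=\mathcal C_j}
=\prod_{j=1}^r\frac{|\mathcal C_j|}{[E_j:E_j^\ab]}\
\prod_p\beta_p(f_1,\dots,f_r).
\]
\end{theorem}

\begin{prop}\label{prop:bh}
Hypothesis {\rm(BH)} implies {\rm(P)} for $F_1,\dots,F_n$.
\end{prop}

\begin{proof}
Multiplying the $F_i$, or all the $x_v$ and $U_v$, by positive $S$-units does
not affect \eqref{eq:compat}. So we may assume that $F_i\in\ZZ[\lambda,\mu]$
and that $x_p\in\ZZ_p^2$ for all finite $p\in S$. Choose $c\ge1$, with all its
prime factors in $S$, such that $E_j^\ab\subset\QQ(\zeta_c)$ for $j\le r$. Let
$d_i\in\ZZ$ be the $S$-unit which has the sign of $F_i(x_\infty)$ and the same
valuation as $F_i(x_p)$ at each finite $p\in S$. Shrink the $U_v$ so that on
each of them the valuation (or the sign) of every $F_i$ is constant, and so is
the image of $\rec_v\circ F_i$ in $\Gal(\QQ(\zeta_c)/\QQ)$. Choose an integer
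$M\ge1$, divisible by every $cd_i$ and having exactly the finite places of $S$
as prime factors, and $x^0\in\ZZ^2$, such that $x^0+M\ZZ_p^2\subset U_p$ for
all finite $p\in S$.

\smallskip
\emph{The weights.} Let $w$ be larger than all the primes in $S$, and put
$Q=M\prod_{p\le w,\,p\notin S}p$. Choose $x^w\in\ZZ^2$ congruent to $x^0$
modulo $M$ and to $(1,0)$ modulo $Q/M$. The polynomials
\[
f_i(y)=F_i(x^w+Qy)/d_i
\]
have integer coefficients, and their values on $\ZZ^2$ are prime to $Q$. Let
$\mathcal C_j$ be the conjugacy class of $\sigma_j$, and put
\[
\nu_i=\frac{\varphi(Q)}Q\,\Lambda'\circ f_i,\qquad
\Phi=\prod_{i>r}\nu_i,\qquad
g_j=\nu_j\,\mathbf 1_{\mathrm{Frob}(|f_j|)=\mathcal C_j}\quad(j\le r).
\]
For $j\le r$ choose a non-zero $h_j\in\ZZ^2$ with $F_j(h_j)=0$. Then $g_j$ and
$\nu_j$ are invariant under translation by $h_j$, while
\begin{equation}\label{eq:h}
F_i(h_j)\ne0\qquad(i\ne j).
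\end{equation}
Put $A(y,s_1,\dots,s_r)=y+\sum_js_jh_j$. Fix a box
$\mathcal B_0\times I_1\times\dots\times I_r\subset\RR^2\times\RR^r$ which $A$
maps into the interior of $U_\infty$. Put $N=T/Q$. In all the averages below,
$y$ runs over $\ZZ^2\cap N\mathcal B_0$, and $s_j$ and its copies run
independently over $\ZZ\cap NI_j$. We write $o(1)$ for a quantity $\xi$ with
$\lim_{w\to\infty}\limsup_{T\to\infty}|\xi|=0$.

For $0\le j\le r$, replace each of $s_1,\dots,s_j$ by two copies $s_l^0,s_l^1$,
and for $\omega\in\{0,1\}^j$ put
\[
A_\omega=y+\sum_{l\le j}s_l^{\omega_l}h_l+\sum_{l>j}s_lh_l.
\]
Call a pair $(i,\omega)$, with $1\le i\le n$, \emph{reduced} if $i>j$ or
$\omega_i=0$. We claim that for every set $\mathcal F$ of reduced pairs,
\begin{equation}\label{eq:forms}
\EE\prod_{(i,\omega)\in\mathcal F}\nu_i(A_\omega)=1+o(1).
\end{equation}
Indeed, the forms $F_i\circ A_\omega$ are irreducible, since $A_\omega$ is
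surjective. They are also pairwise non-proportional. For different $i$, this is
seen by setting all the $s$-variables to zero. For the same $i$ and different
$\omega$, it follows from \eqref{eq:h}, because the two forms involve different
sets of variables. Each $(F_i\circ A_\omega)/d_i$ is positive on our box. So
(BH) applies to the polynomials $f_i\circ A_\omega$. For $p\le w$ their local
factor is $(1-1/p)^{-|\mathcal F|}$, and these factors cancel
$(\varphi(Q)/Q)^{|\mathcal F|}$. For $p>w$ the substitution
$(y,s)\mapsto(x^w+Qy,Qs)$ is bijective modulo $p$, so their local factor is
that of the family $(F_i\circ A_\omega)_{(i,\omega)\in\mathcal F}$, which does
not depend on $w$. Hence, as $T\to\infty$, the left side of \eqref{eq:forms}
tends to the tail $\prod_{p>w}\beta_p$ of a fixed convergent product. This
proves the claim.

\smallskip
\emph{The linear forms.} For $j\le r$, the polynomial $f_j$ is constant modulo
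$c$. If $f_j(y)>0$, the reciprocity law shows that the automorphism
$\zeta_c\mapsto\zeta_c^{f_j(y)}$ equals
$\prod_{v\in S}\rec_v(F_j(x_v))^{-1}$. By \eqref{eq:compat} it agrees with
$\sigma_j$ on $E_j^\ab$. So Theorem~\ref{thm:fkt} applies to the $f_j\circ A$,
and the same computation of local factors gives
\begin{equation}\label{eq:main}
\EE\prod_{j\le r}g_j(A)=\delta+o(1),\qquad
\delta=\prod_{j\le r}\frac{|\mathcal C_j|}{[E_j:E_j^\ab]}>0.
\end{equation}

\smallskip
\emph{Independence.} For $0\le j\le r$ put
\[
\Sigma_j=\EE\Bigg[\prod_{\omega\in\{0,1\}^j}
\Big((\Phi(A_\omega)-1)\prod_{j<l\le r}g_l(A_\omega)\Big)
\prod_{l\le j}\ \prod_{\substack{\omega\in\{0,1\}^j\\ \omega_l=0}}
\nu_l(A_\omega)\Bigg].
\]
Let $j<r$. The factor $\prod_\omega g_{j+1}(A_\omega)$ lies between $0$ and
$\Psi_j=\prod_\omega\nu_{j+1}(A_\omega)$, and neither of these two products
depends on $s_{j+1}$. Let $R_j$ be the product of all the other factors in
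$\Sigma_j$. The Cauchy--Schwarz inequality gives
\[
\Sigma_j^2\le\EE[\Psi_j]\cdot\EE\big[\Psi_j\,(\EE_{s_{j+1}}R_j)^2\big]
=\EE[\Psi_j]\cdot\Sigma_{j+1},
\]
and $\EE[\Psi_j]=1+o(1)$ by \eqref{eq:forms}. No Frobenius condition occurs in
$\Sigma_r$. Expanding $\prod_\omega(\Phi(A_\omega)-1)$ and applying
\eqref{eq:forms} to each term, we find
\[
\Sigma_r=\sum_{\Omega\subset\{0,1\}^r}(-1)^{2^r-|\Omega|}(1+o(1))=o(1).
\]
By descending induction, $\Sigma_0=o(1)$. Together with \eqref{eq:main}, this
yields
\begin{equation}\label{eq:final}
\EE\Big[\Phi(A)\prod_{j\le r}g_j(A)\Big]=\delta+o(1).
\end{equation}

Fix $w$ so large that the left side of \eqref{eq:final} exceeds $\delta/2$ for
all large $T$. For large $T$, each non-zero term gives a vector
$x=x^w+QA(y,s)$ satisfying conditions (1), (2) and (3) of (P).

It remains to make the coordinates of $x$ coprime in $\ZZ_S$. If a prime
$p\notin S$ divides both, then $F_1$ is linear and $p=F_1(x)/d_1\gg T$. Hence
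$x/p$ is bounded, and $x$ lies on one of finitely many fixed lines. Such terms
contribute $O((\log T)^n/T)$ to \eqref{eq:final}, so they may be discarded.
\end{proof}

Theorem~\ref{thm:sa} follows from Propositions~\ref{prop:sa} and~\ref{prop:bh}.

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
We use \cite[Theorem 1.2\,i)]{Wei19}; see also \cite[\S4 and \S6]{HWW22}. It
reads as follows. Suppose that the fiber at infinity is split, let
$P_1,\dots,P_n$ define the points with non-split fiber, and let $L_i/k_i$ be
the field of constants of a chosen component of multiplicity $1$ of the fiber
over $P_i=0$. If (3) holds, and if for each choice of the $b_i$ the variety $W$
satisfies strong approximation off $v_0$ for almost all finite places $v_0$,
then $X(\QQ)$ is dense in $X(\A_\QQ)^{\Br(X)}$.

After a change of coordinate the fiber at infinity is smooth, hence split.
Every fiber has a component of multiplicity $1$ by \cite{GHS03}. A subextension
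of an almost cyclic extension is almost cyclic, so by (2) we can choose the
components so that $L_i/k_i$ is almost cyclic whenever $\deg P_i\ge2$. Now
Theorem~\ref{thm:sa} applies.
\end{proof}

\begin{remark}
If all the $P_i$ are linear, then $\Phi=1$ and (BH) is not used. In that case
the argument gives another proof of Matthiesen's theorem, for finite or
infinite $v_0$.
\end{remark}

\begin{cor}\label{cor:norm}
Assume {\rm(BH)}. Let $M_1,\dots,M_s$ be number fields, let
$R_1,\dots,R_s\in\QQ[t]$ be non-zero, and let $X$ be a smooth proper model of
\[
N_{M_j/\QQ}(z_j)=R_j(t)\ne0\qquad(1\le j\le s).
\]
Suppose that for each irrational root $a$ of $R_1\cdots R_s$ there is an almost
cyclic extension $L/\QQ(a)$ into which every $M_j$ with $R_j(a)=0$ embeds. Then
$X(\QQ)$ is dense in $X(\A_\QQ)^{\Br(X)}$. In particular this holds for the
system \eqref{eq:ex}.
\end{cor}

\begin{proof}
The conclusion does not depend on the model, so we may assume that $t$ defines
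a morphism $f:X\to\PP^1_\QQ$. Almost all its fibers are smooth
compactifications of torsors under tori, so (3) holds by Sansuc's theorem
\cite{San81}.

Let $m$ be a closed point of degree at least $2$, with coordinate $a$. Take $L$
as in the statement, or $L=\QQ(a)$ if $a$ is not a root of any $R_j$. Let $L'$
be the function field of the geometrically integral $L$-variety defined by the
equations $N_{M_j/\QQ}(z_j)=R_j(a)$ for those $j$ with $R_j(a)\ne0$. The
generic fiber of $f$ has a point over $L'((t-a))$. Indeed, the equations with
$R_j(a)\ne0$ are soluble by Hensel's lemma, and the others are soluble because
$M_j$ embeds in $L$. Since $X$ is smooth and proper, this point specializes to
a smooth $L'$-point of $X_m$. The component through it has multiplicity $1$,
and its field of constants embeds in the algebraic closure of $\QQ(a)$ in $L'$,
which is $L$. So (2) holds, and Theorem~\ref{thm:fib} applies.
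\end{proof}

\end{document}
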